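\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ol}{\overline}
\nc{\CC}{\mathbb C}
\nc{\ZZ}{\mathbb Z}
\nc{\fg}{\mathfrak g}
\nc{\fh}{\mathfrak h}
\nc{\fl}{\mathfrak l}
\nc{\fn}{\mathfrak n}
\nc{\fu}{\mathfrak u}
\nc{\fq}{\mathfrak q}
\nc{\fsq}{\mathfrak{sq}}
\nc{\fpq}{\mathfrak{pq}}
\nc{\fpsq}{\mathfrak{psq}}
\nc{\fsl}{\mathfrak{sl}}
\nc{\cU}{\mathcal U}
\nc{\cV}{\mathcal V}
\nc{\cM}{\mathcal M}
\nc{\cC}{\mathcal C}
\nc{\Cl}{\mathcal{C}\ell}
\nc{\veps}{\varepsilon}
\nc{\HC}{\operatorname{HC}}
\nc{\pr}{\operatorname{pr}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\Ind}{\operatorname{Ind}}
\nc{\Coind}{\operatorname{Coind}}
\nc{\Norm}{\operatorname{Norm}}
\nc{\id}{\operatorname{id}}
\nc{\tr}{\operatorname{tr}}

\newenvironment{thm}{{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}{{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}{{\bf Lemma.\ }\em}{\par}
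\newenvironment{cor}{{\bf Corollary.\ }\em}{\par}

\begin{document}

\title[Shapovalov determinants via simple reflections]
{Shapovalov determinants of $Q$-type Lie superalgebras via simple reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gorelik's factorization of the Shapovalov
determinants of $\fq(n)$, $\fsq(n)$, $\fpq(n)$ and $\fpsq(n)$. After the
contribution of a simple root is removed, the determinants are symmetric
under the corresponding reflection, and the formula follows by induction on
the weight. The proof uses only the PBW theorem, linear algebra and
finite-dimensional representations of $\fsl(2)$.
\end{abstract}

\maketitle

2020 Mathematics Subject Classification 17B10, 17B35.

\section{Introduction}

\subsection{}
The simplicity of a Verma module is decided by the determinants of a bilinear
form on its weight spaces. For a complex semisimple Lie algebra,
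N.~Shapovalov~\cite{sh} wrote these determinants as products of linear
polynomials. J.~C.~Jantzen~\cite{ja} treated parabolically induced modules,
and V.~Kac and D.~Kazhdan~\cite{kk} treated symmetrizable Kac--Moody algebras.
Recent accounts for Kac--Moody superalgebras are given in~\cite{g2},
\cite{mu}. The usual proofs start from the quadratic Casimir element, which
confines the zeros of the determinants to a union of hyperplanes.

\subsection{}\label{main}
Let $\fg$ be a {\em $Q$-type Lie superalgebra}, that is, $\fq(n)$ or $\fsq(n)$
with $n\geq2$, or $\fpq(n)$ or $\fpsq(n)$ with $n\geq3$. Here no quadratic
Casimir element is available, and the Cartan subalgebra $\fh$ is not
commutative. M.~Gorelik defined Shapovalov determinants
$\det B_\nu\in\mathcal S(\fh_{\ol0})$ for these algebras and proved the
following formula (\cite{g1}, Theorem~11.1). The notation is recalled in
Section~\ref{prelim}.

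\medskip
\begin{thm}
For every $\nu\in Q^+$ one has, up to a non-zero scalar,
$$\det B_\nu=\Bigl(\prod_{\beta\in\Delta^+}
h_{\ol\beta}^{\,\tau_\beta(\nu-\beta)}
\prod_{\beta\in\Delta^+}\prod_{r\geq1}(h_\beta-r)^{\tau(\nu-r\beta)}
\Bigr)^{2^{\dim\fh_{\ol1}}}.$$
\end{thm}

\subsubsection{}
The proof in~\cite{g1}, which is the only one known to us, has four parts.
The leading term of the determinant is found by degenerating $\fg$ and
comparing reduced norms for different algebras. The anticentre of $\cU(\fg)$
is described, which provides a supply of central elements. These elements
locate the zeros of the determinant. Finally, a Jantzen filtration and its sum
formula give the multiplicities.

The proof below needs none of these steps. It treats the four series at once
and takes nothing from~\cite{g1} except the definition of $\det B_\nu$. We do
not reprove the description of the centre of $\cU(\fg)$, which is given
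in~\cite{g1} as an application.

\subsection{Outline of the proof}
Fix a simple root $\alpha$ with reflection $s$. The PBW theorem and a
computation with $2\times2$ matrices give
$$\det B_\nu=(\text{the factors of the theorem with }\beta=\alpha)\cdot
\psi_\nu\,\psi_{\nu-\alpha}^2\,\psi_{\nu-2\alpha}^2\cdots$$
for certain polynomials $\psi_\nu$. The main point is the symmetry
$$\psi_\nu=s(\psi_{s\nu}),$$
which comes from the symmetry between highest and lowest vectors of a
finite-dimensional $\fsl(2)$-module. The expected values of the $\psi_\nu$
have the same symmetry, because $s$ permutes the positive roots other than
$\alpha$. Given a non-zero $\nu\in Q^+$, we choose $\alpha$ so that
$s\nu<\nu$. Then $\det B_\nu$ is expressed through data of smaller weight, and
induction finishes the proof. The same induction shows that $\det B_\nu\neq0$.

\subsection{Related work}
Several of our tools are borrowed. Passing through a parabolic subalgebra is
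standard, see~\cite{ja}. In~\ref{sym} we tensor a Verma module and a Verma
submodule with a finite-dimensional module, compare the results for large
integral highest weights, and continue algebraically. This device underlies
the dynamical Weyl group of V.~Tarasov and A.~Varchenko~\cite{tv} and of
P.~Etingof and A.~Varchenko~\cite{ev}. Reflections were used by
I.~Heckenberger and H.~Yamane~\cite{hy} to compute Shapovalov determinants of
Drinfeld doubles, first at roots of unity and then by density, and by
H.~H.~Andersen and N.~Lauritzen~\cite{al} to obtain sum formulas for twisted
Verma modules. The rank one facts of Section~\ref{rankone} are essentially
known for $\fsq(2)$, see~\cite{pe} and~\cite{g1}, Section~7; we prove them in
the form we need. What is new here, as far as we know, is the use of the
symmetry of the $\psi_\nu$ as a recursion which determines the determinants.

\subsection{Content of the paper}
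Section~\ref{prelim} contains the definitions. Section~\ref{rankone} deals
with rank one. In Section~\ref{remove} we separate the contribution of a
simple root and define $\psi_\nu$. In Section~\ref{reflect} we prove the
symmetry, and in Section~\ref{comput} we deduce the theorem.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}
We work over $\CC$. The parity of a homogeneous element $u$ is $p(u)$, and
$[\ ,\ ]$ is the supercommutator. Except in~\ref{simple}, we regard an
enveloping algebra as an ordinary associative algebra, so modules need not be
$\ZZ_2$-graded and homomorphisms need not respect parity.

We write $a\doteq b$ if $a\in\CC^*b$. A map between two free modules of the
same finite rank over a polynomial algebra has a determinant, defined up to
$\doteq$. If the rank is zero, the determinant is $1$.

\subsection{$Q$-type Lie superalgebras}
The algebra $\fq(n)$ consists of the matrices
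$X_{u,v}=\left(\begin{smallmatrix}u&v\\v&u\end{smallmatrix}\right)$ with
$n\times n$ blocks, where $X_{u,0}$ is even and $X_{0,v}$ is odd. The
subalgebra $\fsq(n)$ is defined by $\tr v=0$. The quotients of these two
algebras by the scalar matrices are $\fpq(n)$ and $\fpsq(n)$. Taking $u,v$
strictly lower triangular, diagonal, or strictly upper triangular, we get
$\fg=\fn^-\oplus\fh\oplus\fn^+$.

Let $E_{ij}$ be the matrix units and put $h_i=X_{E_{ii},0}$,
$H_i=X_{0,E_{ii}}$. The set of positive roots is
$\Delta^+=\{\veps_i-\veps_j\}_{i<j}$, and each root space has dimension
$(1|1)$. For $\beta=\veps_i-\veps_j$ put
$$h_\beta=h_i-h_j,\qquad h_{\ol\beta}=h_i+h_j.$$
Both elements are non-zero in $\fg$, by our assumptions on $n$. Put
$Q=\ZZ\Delta^+$ and $Q^+=\ZZ_{\geq0}\Delta^+$. The adjoint action of
$\fh_{\ol0}$ gives a $Q$-grading of $\cU(\fg)$. The Weyl group $S_n$ acts on
$\fh$ by permuting the diagonal entries.

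Set
$$A=\mathcal S(\fh_{\ol0}),\qquad R=\cU(\fh),\qquad d=\dim\fh_{\ol1}.$$
The algebra $A$ is central in $R$, and $R$ is a free $A$-module of rank $2^d$.
For $\lambda\in\fh_{\ol0}^*$ put $\Cl(\lambda)=R\otimes_A\CC_\lambda$.

\subsection{Partition functions}
For $\nu\in Q$ put $\tau(\nu)=\dim\cU(\fn^+)_\nu$. Let $\tau_\beta(\nu)$ be
the number of PBW monomials of weight $\nu$ in $\cU(\fn^+)$ in which the odd
root vector of weight $\beta$ does not occur. Since
$\tau(\nu)=\tau_\beta(\nu)+\tau_\beta(\nu-\beta)$, we have
$\tau_\beta(\nu-\beta)=\sum_{r\geq1}(-1)^{r-1}\tau(\nu-r\beta)$. So the
right-hand side of Theorem~\ref{main} equals
\begin{equation}\label{P}
P_\nu=\prod_{\beta\in\Delta^+}\prod_{r\geq1}c_{\beta,r}^{\,\tau(\nu-r\beta)},
\quad\text{where }\
c_{\beta,r}=\Bigl(h_{\ol\beta}^{\,(-1)^{r-1}}(h_\beta-r)\Bigr)^{2^d}.
\end{equation}
The $c_{\beta,r}$ are non-zero elements of the field of fractions of $A$.

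\subsection{Shapovalov determinants}
Let $\HC:\cU(\fg)\to R$ be the projection along
$\fn^-\cU(\fg)+\cU(\fg)\fn^+$. It is a map of $R$-bimodules. Let $\sigma$ be
the antiautomorphism of the superalgebra $\cU(\fg)$ which equals $-\id$ on
$\fg$. Choose a basis $K_1,\dots,K_d$ of $\fh_{\ol1}$. The ordered products
$K_J$, $J\subset\{1,\dots,d\}$, form an $A$-basis of $R$; denote by
$\int\!\rho\in A$ the coefficient of $K_1\cdots K_d$ in $\rho\in R$.

Choose homogeneous bases $\{x_j\}$ of $\cU(\fn^-)_{-\nu}$ and $\{y_i\}$ of
$\cU(\fn^+)_\nu$. The Shapovalov matrix $B_\nu$ of~\cite{g1} has the entries
$$(-1)^{p(u_-)p(u_+)}\int\!\HC\bigl(\sigma(u_+)u_-\bigr),
\qquad u_+=y_iK_I,\quad u_-=x_jK_J.$$
It is easier to work with the map of right $R$-modules
$$G_\nu:\cU(\fn^-)_{-\nu}\otimes R\to\Hom_\CC\bigl(\cU(\fn^+)_\nu,R\bigr),
\qquad G_\nu(x\otimes\rho)(y)=\HC(yx)\rho.$$
Both sides are free $A$-modules of rank $2^d\tau(\nu)$. Let $D_\nu\in A$ be
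the determinant of $G_\nu$ over $A$. Thus $D_\nu=P_\nu=1$ if $\nu=0$ or
$\nu\notin Q^+$.

\subsubsection{}\label{BD}
\begin{lem}
$\det B_\nu\doteq D_\nu$.
\end{lem}
\begin{proof}
An entry of $B_\nu$ vanishes unless $p(u_-)+p(u_+)\equiv d\pmod2$. So, up to a
sign which depends only on the row $(i,I)$, the entries are
$\int\sigma(K_I)\HC(\sigma(y_i)x_j)K_J$. This matrix is the product of a block
diagonal matrix, with blocks $\bigl(\int\sigma(K_I)K_{J}\bigr)_{I,J}$, and a
matrix of $G_\nu$. If $|I|+|J|\leq d$, then $\int\sigma(K_I)K_J$ is $\pm1$
when $J$ is the complement of $I$, and is $0$ otherwise. Hence, after a
reordering of rows and columns, each block is triangular with $\pm1$ on the
diagonal.
\end{proof}

\section{The rank one case}\label{rankone}

In Sections~\ref{rankone}--\ref{reflect} we fix a simple root
$\alpha=\veps_i-\veps_{i+1}$. We denote its reflection by $s$ and put
$\fl=\fg_{-\alpha}\oplus\fh\oplus\fg_\alpha$.

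\subsection{}
Put $h=h_\alpha$, $h'=h_{\ol\alpha}$, $H=H_i-H_{i+1}$ and
$$e=X_{E_{i,i+1},0},\quad E=X_{0,E_{i,i+1}},\quad
f=X_{E_{i+1,i},0},\quad F=X_{0,E_{i+1,i}}.$$
These elements lie in $\fl$ for each of the four series. The elements $e,h,f$
span a copy of $\fsl(2)$, and in $\cU(\fl)$ we have
$$\begin{gathered}
{}[e,F]=[E,f]=H,\qquad [E,F]=H^2=h',\qquad [H,e]=2E,\\
[e,E]=E^2=0,\qquad [f,F]=F^2=0.
\end{gathered}$$
The algebra $\Lambda=\cU(\fg_{-\alpha})$ is commutative, with basis
$1,F,f,fF,f^2,\dots$. Put $t_k=\dim\Lambda_{-k\alpha}$, so that $t_0=1$ and
$t_k=2$ for $k\geq1$.

The generic Verma module $\cV=\cU(\fl)/\cU(\fl)\fg_\alpha=\Lambda\otimes R$ is
a $Q$-graded $\cU(\fl)$--$R$ bimodule with $\cV_0=R$. For $k\geq1$ the usual
$\fsl(2)$ relations give, in $\cV$,
\begin{equation}\label{e}
\begin{aligned}
e\cdot f^k&=kf^{k-1}(h-k+1),\\
e\cdot f^{k-1}F&=f^{k-1}H+(k-1)f^{k-2}F(h-k).
\end{aligned}
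\end{equation}

\subsection{The determinant}
For $k\geq0$ define
$$g_k:\cV_{-k\alpha}\to\Hom_\CC\bigl(\cU(\fg_\alpha)_{k\alpha},R\bigr),
\qquad g_k(v)(w)=wv.$$

\subsubsection{}\label{gk}
\begin{lem}
Over $A$ one has $\det g_k\doteq\prod_{r=1}^kc_{\alpha,r}^{\,t_{k-r}}$.
\end{lem}
\begin{proof}
The map $g_0$ is the identity. In the bases $f,F$ and $e,E$, the map $g_1$ is
the left multiplication by
$\left(\begin{smallmatrix}h&H\\H&h'\end{smallmatrix}\right)$ on $R^2$. Since
$h$ and $h'$ are scalars from $A$, its determinant is that of
$hh'-H^2=h'(h-1)$ on $R$, namely $(h'(h-1))^{2^d}$.

For $k\geq2$ the map $w\mapsto we$ identifies
$\cU(\fg_\alpha)_{(k-1)\alpha}$ with $\cU(\fg_\alpha)_{k\alpha}$. So $g_k$ is
the map $e:\cV_{-k\alpha}\to\cV_{-(k-1)\alpha}$ followed by $g_{k-1}$.
By~\eqref{e} this map $e$ is triangular, with determinant
$\doteq((h-k+1)(h-k))^{2^d}$. Therefore, for $k\geq1$,
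$$\det g_k\doteq\bigl(h'(h-1)^2\cdots(h-k+1)^2(h-k)\bigr)^{2^d},$$
which is the required product.
\end{proof}

\subsection{A submodule}
For $\lambda\in\fh_{\ol0}^*$ put
$\cV(\lambda)=\cV\otimes_A\CC_\lambda=\Lambda\otimes\Cl(\lambda)$.

\subsubsection{}\label{embed}
\begin{lem}
If $m=h(\lambda)$ is a positive integer and $h'(\lambda)\neq0$, then there is
an embedding of $\cU(\fl)$-modules $\cV(s\lambda)\to\cV(\lambda)$ with
finite-dimensional cokernel.
\end{lem}
\begin{proof}
Consider the vector
$$\theta=f^mH-mf^{m-1}F\in\cV(\lambda)$$
of weight $\lambda-m\alpha=s\lambda$. By~\eqref{e}, $e\theta=0$. Take
$K=\sum_j\kappa_jH_j\in\fh_{\ol1}$ and put $b_\pm=\kappa_i\pm\kappa_{i+1}$.
Then
$$[K,f]=-b_-F,\quad [K,F]=b_+f,\quad [K,H]=b_-h'+b_+h,\quad s(K)=K-b_-H.$$
In particular, $KH-b_+h=-H\,s(K)$. As $h=m$ in $\Cl(\lambda)$, we get
$$K\theta=f^m(KH-mb_+)+mf^{m-1}F(K-b_-H)=-\theta\,s(K).$$
Thus $\rho\theta=\theta\,\tilde s(\rho)$ for all $\rho\in R$, where $\tilde s$
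is the automorphism of $R$ equal to $s$ on $\fh_{\ol0}$ and to $-s$ on
$\fh_{\ol1}$. It follows that
$2E\theta=[H,e]\theta=-e\theta\,\tilde s(H)=0$. So $1\mapsto\theta$ defines a
homomorphism $\cV(s\lambda)\to\cV(\lambda)$. It is given by
$$f^k\rho\mapsto(f^{m+k}H-mf^{m+k-1}F)\,\tilde s(\rho),\qquad
f^{k-1}F\rho\mapsto f^{m+k-1}FH\,\tilde s(\rho).$$
Now $\tilde s:\Cl(s\lambda)\to\Cl(\lambda)$ is bijective, and $H$ is
invertible in $\Cl(\lambda)$ because $H^2=h'(\lambda)\neq0$. Hence our
homomorphism is injective in weight $s\lambda$ and bijective in each weight
$s\lambda-k\alpha$ with $k\geq1$.
\end{proof}

\section{The contribution of a simple root}\label{remove}

\subsection{}
Let $\fu^\pm$ be the sum of the root spaces $\fg_{\pm\beta}$ with
$\beta\in\Delta^+\setminus\{\alpha\}$. These are subalgebras normalized by
$\fl$. Put $\tau'(\nu)=\dim\cU(\fu^+)_\nu=\dim\cU(\fu^-)_{-\nu}$. By the PBW
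theorem, and because $s$ permutes $\Delta^+\setminus\{\alpha\}$,
\begin{equation}\label{tau}
\tau(\nu)=\sum_{k\geq0}t_k\,\tau'(\nu-k\alpha),\qquad\tau'(s\nu)=\tau'(\nu).
\end{equation}
Since $\tau'$ vanishes outside $Q^+$, the second formula shows that, for each
$\nu$,
\begin{equation}\label{fin}
\tau'(\nu+k\alpha)=0\quad\text{for all but finitely many }k\in\ZZ.
\end{equation}

Let $\pr:\cU(\fg)\to\cU(\fl)$ be the projection along
$\fu^-\cU(\fg)+\cU(\fg)\fu^+$. It is a map of $\cU(\fl)$-bimodules, and
$\HC=\HC\circ\pr$.

\subsection{The map $\Xi$}
Put $Y=\cU(\fu^-)$ and let $Y'=\bigoplus_\nu(\cU(\fu^+)_\nu)^*$ be the graded
dual of $\cU(\fu^+)$. Then $\dim Y_{-\nu}=\dim Y'_{-\nu}=\tau'(\nu)$. To a
$\cU(\fl)$-module $V$ we attach two $\cU(\fl)$-modules
$$\begin{aligned}
\Ind V&=Y\otimes V=\cU(\fl+\fu^-)\otimes_{\cU(\fl)}V,\\
\Coind V&=Y'\otimes V\subset\Hom_{\cU(\fl)}\bigl(\cU(\fl+\fu^+),V\bigr),
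\end{aligned}$$
the action on the second being $(z\varphi)(y)=\varphi(yz)$. In both cases a
homogeneous $z\in\fl$ acts by
\begin{equation}\label{act}
z(\xi\otimes v)=(-1)^{p(z)p(\xi)}\,\xi\otimes zv+(z.\xi)\otimes v,
\end{equation}
where $z.\xi=[z,\xi]$ for $\xi\in Y$, and $(z.\xi)(y)=\xi([y,z])$ for
$\xi\in Y'$. For even $z$ this is the ordinary action on a tensor product.
Define
$$\Xi_V:\Ind V\to\Coind V,\qquad\Xi_V(x\otimes v)(y)=\pr(yx)v.$$
If $x$ and $y$ are weight vectors, then $\pr(yx)=0$ unless the sum of their
weights lies in $\ZZ\alpha$. So by~\eqref{fin} the image does lie in
$Y'\otimes V$. The defining formula makes sense for all
$x\in\cU(\fl+\fu^-)$ and $y\in\cU(\fl+\fu^+)$, and it shows that $\Xi_V$ is
$\cU(\fl)$-linear and natural in $V$.

Put $\cM=\Ind\cV$, $\cC=\Coind\cV$ and $\Xi=\Xi_\cV$. The map $\Xi$ preserves
the $Q$-grading and commutes with the right action of $A$.

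\subsection{The polynomials $\psi_\nu$}\label{free}
Let $\ell\in\Lambda_{-k\alpha}$ be a monomial and $\rho\in R$.
By~\eqref{act}, $\ell(\xi\otimes\rho)$ equals $\pm\xi\otimes\ell\rho$ plus
terms whose second factor lies in $\sum_{j<k}\cV_{-j\alpha}$. Hence the action
of $\Lambda$ gives graded $A$-linear isomorphisms
$$\Lambda\otimes(Y\otimes R)\cong\cM,\qquad
\Lambda\otimes(Y'\otimes R)\cong\cC.$$
In particular, the components of degree $-\nu$ in $\cM/(f\cM+F\cM)$ and in
$\cC/(f\cC+F\cC)$ are free $A$-modules of rank $2^d\tau'(\nu)$. {\em Let
$\psi_\nu\in A$ be the determinant of the map between them induced by $\Xi$.}
Note that $\psi_\nu=1$ if $\tau'(\nu)=0$. We do not yet know that
$\psi_\nu\neq0$.

The tails of the sequence $1,F,f,fF,f^2,\dots$ span a descending chain of
ideals of $\Lambda$. This chain gives filtrations of the free
$\Lambda$-modules $\cM$ and $\cC$, which are finite in each degree and are
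preserved by $\Xi$. On the factor corresponding to a monomial of weight
$-k\alpha$, the determinant of $\Xi$ in degree $-\nu$ is $\psi_{\nu-k\alpha}$.
Taking all the factors, or only the first two, we obtain
\begin{align}
\det\bigl(\Xi:\cM_{-\nu}\to\cC_{-\nu}\bigr)
&\doteq\prod_{k\geq0}\psi_{\nu-k\alpha}^{\,t_k},\label{all}\\
\det\bigl(\Xi:(\cM/f\cM)_{-\nu}\to(\cC/f\cC)_{-\nu}\bigr)
&\doteq\psi_\nu\psi_{\nu-\alpha}.\label{two}
\end{align}

\subsection{}\label{split}
\begin{prop}
For every $\nu\in Q$,
$$D_\nu\doteq\prod_{r\geq1}c_{\alpha,r}^{\,\tau(\nu-r\alpha)}
\prod_{k\geq0}\psi_{\nu-k\alpha}^{\,t_k}.$$
\end{prop}
\begin{proof}
By the PBW theorem, $\cU(\fn^-)=\cU(\fu^-)\otimes\Lambda$ and
$\cU(\fn^+)=\cU(\fg_\alpha)\otimes\cU(\fu^+)$. So the source of $G_\nu$ is
$\cM_{-\nu}$. Take $x\otimes v\in\cM_{-\nu}$, with $x\in\cU(\fu^-)$ and
$v\in\Lambda R$, and take $w\in\cU(\fg_\alpha)_{k\alpha}$ and
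$y\in\cU(\fu^+)_{\nu-k\alpha}$. Then
$$G_\nu(x\otimes v)(wy)=\HC(wyxv)=\HC\bigl(w\pr(yx)v\bigr)
=g_k\bigl(\Xi(x\otimes v)(y)\bigr)(w).$$
Thus $G_\nu$ is the map
$\Xi:\cM_{-\nu}\to\cC_{-\nu}=\bigoplus_kY'_{k\alpha-\nu}\otimes\cV_{-k\alpha}$
followed by $\bigoplus_k\id\otimes g_k$. The determinant of the first map is
given by~\eqref{all}. By Lemma~\ref{gk} and~\eqref{tau}, the determinant of
the second is
$$\prod_{k\geq0}(\det g_k)^{\tau'(\nu-k\alpha)}
\doteq\prod_{r\geq1}c_{\alpha,r}^{\,\tau(\nu-r\alpha)}.\qedhere$$
\end{proof}

\section{Symmetry under a simple reflection}\label{reflect}

\subsection{}\label{sym}
\begin{prop}
For every $\nu\in Q$ one has
$\psi_\nu\psi_{\nu-\alpha}\doteq s(\psi_{s\nu+\alpha}\psi_{s\nu})$.
\end{prop}
\begin{proof}
We first turn $\Xi$ into an endomorphism, so that its determinants are defined
exactly and not only up to a scalar. By~\eqref{fin}, $Y$ and $Y'$ are direct
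sums of finite-dimensional weight modules over the reductive Lie algebra
$\fl_{\ol0}$. They have the same character, so there is an
$\fl_{\ol0}$-isomorphism $\iota:Y'\to Y$. Then
$$a=(\iota\otimes\id)\circ\Xi_V$$
is an $\fl_{\ol0}$-endomorphism of $\Ind V$, natural in $V$. Let
$\phi_\nu\in A$ be the determinant of $a$ on $(\cM/f\cM)_{-\nu}$.
By~\eqref{two}, $\phi_\nu\doteq\psi_\nu\psi_{\nu-\alpha}$. It is therefore
enough to show that
\begin{equation}\label{phi}
\phi_\nu(\lambda)=\phi_{s\nu+\alpha}(s\lambda)
\end{equation}
for all $\lambda\in\fh_{\ol0}^*$. Fix $\nu$. Both sides are polynomial in
$\lambda$. So we may assume that $m=h(\lambda)$ is a sufficiently large
integer and that $h'(\lambda)\neq0$, since such $\lambda$ are Zariski dense.

Applying $\Ind$ to Lemma~\ref{embed}, we get an exact sequence
$$0\to M'\to M\to L\to0,\qquad M=\Ind\cV(\lambda),\quad M'=\Ind\cV(s\lambda),$$
whose maps commute with $a$. The module $L$ is the tensor product of $Y$ with
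a finite-dimensional module, so it is a sum of finite-dimensional
$\fsl(2)$-modules. The modules $M$ and $M'$ are the specializations of $\cM$
at $\lambda$ and $s\lambda$. By~\ref{free} they are free over $\Lambda$; in
particular $f$ acts injectively on them. Denote by $L^e$ and $L^f$ the kernels
of $e$ and $f$ on $L$. For each weight $\eta$, the snake lemma for the
operator $f$ gives an exact sequence
\begin{equation}\label{snake}
0\to L^f_{\eta+\alpha}\to(M'/fM')_\eta\to(M/fM)_\eta\to(L/fL)_\eta\to0.
\end{equation}

Put $\mu=\lambda-\nu$. For any $\gamma\in Q$, the spaces
$(M/fM)_{\lambda-\gamma}$ and $(M'/fM')_{s\lambda-\gamma}$ have dimension
$2^d(\tau'(\gamma)+\tau'(\gamma-\alpha))$. We have
$$\mu=s\lambda-(\nu-m\alpha),\qquad
s\mu-\alpha=\lambda-\bigl(s\nu+(m+1)\alpha\bigr).$$
Since $m$ is large, \eqref{fin} gives $(M'/fM')_\mu=0$ and
$(M/fM)_{s\mu-\alpha}=0$; also $k=h(\mu)$ is a non-negative integer. We obtain
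a chain of isomorphisms
$$(M/fM)_\mu\ \cong\ (L/fL)_\mu\ \cong\ L^e_\mu\
\overset{f^k}{\cong}\ L^f_{s\mu}\ \cong\ (M'/fM')_{s\mu-\alpha}.$$
The outer two come from~\eqref{snake} with $\eta=\mu$ and $\eta=s\mu-\alpha$.
The inner two hold in any sum of finite-dimensional $\fsl(2)$-modules, where
$L=L^e\oplus fL$ and $f^k$ takes highest vectors of weight $k$ to lowest
vectors. All four commute with $a$. The determinant of $a$ on the first space
is $\phi_\nu(\lambda)$. On the last space it is $\phi_{s\nu+\alpha}(s\lambda)$,
because $s\mu-\alpha=s\lambda-(s\nu+\alpha)$. This proves~\eqref{phi}.
\end{proof}

\subsection{}\label{cancel}
\begin{cor}
If $\psi_{s\nu-j\alpha}\neq0$ for all $j\geq0$, then
$\psi_\nu\doteq s(\psi_{s\nu})$.
\end{cor}
\begin{proof}
Put $u_j=\psi_{\nu+j\alpha}$ and $w_j=s(\psi_{s\nu-j\alpha})$ for $j\geq0$.
Proposition~\ref{sym}, applied to $\nu+(j+1)\alpha$, says that
$u_ju_{j+1}\doteq w_jw_{j+1}$. By~\eqref{fin}, $u_j=w_j=1$ for large $j$. As
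all $w_j$ are non-zero, descending induction gives $u_j\doteq w_j$ for all
$j\geq0$.
\end{proof}

\section{Computation of Shapovalov determinants}\label{comput}

\subsection{Proof of Theorem~\ref{main}}
By~\eqref{P} and Lemma~\ref{BD}, we must show that $D_\nu\doteq P_\nu$. This
holds if $\nu=0$ or $\nu\notin Q^+$. Take a non-zero $\nu\in Q^+$ and assume
the formula for all elements of $Q^+$ of smaller height. Since $(\nu,\nu)>0$
for the standard form $(\veps_i,\veps_j)=\delta_{ij}$, there is a simple root
$\alpha$ with $h_\alpha(\nu)=(\nu,\alpha)>0$. We apply
Sections~\ref{rankone}--\ref{reflect} to this root.

For $\gamma\in Q$ put
$$\chi_\gamma=\prod_{\beta\in\Delta^+\setminus\{\alpha\}}\ \prod_{r\geq1}
c_{\beta,r}^{\,\tau'(\gamma-r\beta)}.$$
The reflection $s$ permutes the roots $\beta$ in this product, takes
$c_{\beta,r}$ to $c_{s\beta,r}$, and preserves $\tau'$. Hence
$\chi_\gamma=s(\chi_{s\gamma})$. By~\eqref{P} and~\eqref{tau},
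$$P_\gamma=\prod_{r\geq1}c_{\alpha,r}^{\,\tau(\gamma-r\alpha)}
\prod_{k\geq0}\chi_{\gamma-k\alpha}^{\,t_k}.$$
Comparing with Proposition~\ref{split}, we get
\begin{equation}\label{ratio}
\frac{D_\gamma}{P_\gamma}\doteq\frac{\psi_\gamma}{\chi_\gamma}\,
\prod_{k\geq1}\Bigl(\frac{\psi_{\gamma-k\alpha}}{\chi_{\gamma-k\alpha}}\Bigr)^2.
\end{equation}

By the induction hypothesis, the left-hand side is a non-zero scalar for
$\gamma=\nu-j\alpha$, $j\geq1$. For large $j$ we have
$\psi_{\nu-j\alpha}=\chi_{\nu-j\alpha}=1$. So~\eqref{ratio} and descending
induction on $j$ give
$$\psi_{\nu-j\alpha}\doteq\chi_{\nu-j\alpha}\neq0\quad\text{for all }j\geq1.$$
The weight $s\nu=\nu-h_\alpha(\nu)\alpha$ is one of these weights. Therefore
Corollary~\ref{cancel} applies, and
$$\psi_\nu\doteq s(\psi_{s\nu})\doteq s(\chi_{s\nu})=\chi_\nu.$$
Now~\eqref{ratio} with $\gamma=\nu$ gives $D_\nu\doteq P_\nu$.
\qed

\subsection{Consequences}
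We recall how two further statements of~\cite{g1} follow from the theorem.

\subsubsection{}
The reduced norm $\Norm S_\nu$ defined in~\cite{g1} is an element of $A$ whose
$2^d$-th power is $\doteq\det B_\nu$. Since $A$ is factorial, the theorem
gives
$$\Norm S_\nu\doteq\prod_{\beta\in\Delta^+}
h_{\ol\beta}^{\,\tau_\beta(\nu-\beta)}
\prod_{\beta\in\Delta^+}\prod_{r\geq1}(h_\beta-r)^{\tau(\nu-r\beta)}.$$

\subsubsection{}\label{simple}
The complex Clifford algebra $\Cl(\lambda)$ has a simple $\ZZ_2$-graded module
$E(\lambda)$, unique up to parity. The Weyl module is the $\ZZ_2$-graded
module $N(\lambda)=\cU(\fg)\otimes_{\cU(\fh+\fn^+)}E(\lambda)$.

\medskip
\begin{cor}
The module $N(\lambda)$ is simple if and only if $h_{\ol\beta}(\lambda)\neq0$
and $h_\beta(\lambda)\notin\ZZ_{>0}$ for all $\beta\in\Delta^+$.
\end{cor}
\begin{proof}
A vector of weight $\lambda-\nu$ belongs to the maximal proper submodule of
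$N(\lambda)$ exactly when $\cU(\fn^+)_\nu$ kills it, that is, when it lies in
the kernel of $G_\nu\otimes_R\id_{E(\lambda)}$. The module $\Cl(\lambda)$ has
a finite filtration whose factors are $E(\lambda)$ up to parity, so this
kernel is zero if and only if $D_\nu(\lambda)\neq0$. It remains to note that
$h_{\ol\beta}$ divides $P_\beta$, that $h_\beta-r$ divides $P_{r\beta}$, and
that the $P_\nu$ have no other irreducible factors.
\end{proof}

\end{document}
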